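\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\KJ}{\mathcal K}
\newcommand{\Lp}{(-\Delta_p)^s}
\newcommand{\uu}{\mathtt u}
\newcommand{\ww}{\mathtt w}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The Kohler-Jobin inequality for the fractional $p$-Laplacian:\\ breakdown beyond $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Kohler-Jobin inequality, balls minimize the first Dirichlet eigenvalue among sets of given torsional rigidity. This is known for the $p$-Laplacian with any $p>1$ and for the fractional Laplacian with any $s\in(0,1)$. We show that it is false for the fractional $p$-Laplacian. It fails whenever $\max\{2,\frac1{1-s}\}<p<N/s$, for all $p>\max\{2,\frac1{1-s}\}$ if the dimension $N$ is large or $s$ is small, and for all large $p$ in every dimension. On the line, by contrast, we prove it for every $1<p\le2$. We also show that balls are not extremal in the $L^r$--$L^q$ reverse H\"older inequality for the first eigenfunction of the fractional Laplacian, for any $1<r<q\le\infty$.
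\end{abstract}

\maketitle

\section{Introduction}

The principal frequency and the torsional rigidity of a bounded open set $\Omega\subset\R^N$ are the best constants in the embeddings of $H^1_0(\Omega)$ into $L^2$ and $L^1$. At fixed volume, balls are extremal for both. P\'olya and Szeg\H o conjectured, and Kohler-Jobin proved \cite{KJ}, that balls still minimize the principal frequency when the torsional rigidity is fixed in place of the volume.

This theorem has turned out to be very robust. Brasco \cite{Br} extended it to the $p$-Laplacian, for every $p>1$ and every subcritical Poincar\'e--Sobolev constant (see also \cite{CFMW}). There are Gaussian \cite{HL} and quantitative \cite{Am} versions. Recently Brandolini, de Bonis, Ferone, Piscitelli and Volzone \cite{BDFPV} proved it for the fractional Laplacian, for every $s\in(0,1)$. One would therefore expect it to hold for the operator which combines the nonlinear and the nonlocal case,
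\[
\Lp v(x)=\mathrm{P.V.}\int_{\R^N}|v(x)-v(y)|^{p-2}\bigl(v(x)-v(y)\bigr)K(x-y)\,dy,\qquad K(z)=\frac1{\omega_N|z|^{N+sp}}.
\]
Here $0<s<1<p$, and $\omega_N$ is the volume of the unit ball. The multiplicative constant in $K$ has no effect on the statements below. Set
\[
\E(v)=\frac12\iint_{\R^N\times\R^N}|v(x)-v(y)|^pK(x-y)\,dx\,dy .
\]
The first eigenvalue $\lambda_1(\Omega)$ and the torsional rigidity $T(\Omega)$ are defined by
\[
\lambda_1(\Omega)=\min_{v}\frac{\E(v)}{\int|v|^p},\qquad T(\Omega)^{p-1}=\max_v\frac{(\int|v|)^p}{\E(v)},
\]
where $v\ne0$ ranges over the functions in $W^{s,p}(\R^N)$ which vanish outside $\Omega$. The question is whether
\begin{equation}\label{KJ}
\lambda_1(\Omega)\ge\lambda_1(B_R)\quad\text{for every $\Omega$ and every ball $B_R$ with } T(B_R)=T(\Omega).
\end{equation}

Our main result, Theorem \ref{main}, is that the answer is negative.
\begin{quote}
\emph{Let $p>\max\{2,\frac1{1-s}\}$. Then \eqref{KJ} is false if $sp<N$, or if $N^{1-s}/s$ exceeds an absolute constant, or if $p$ exceeds a number depending only on $s$.}
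\end{quote}
Thus, for $N\ge2$ and $s\le1/2$, the theorem of \cite{BDFPV} is destroyed by an arbitrarily small increase of $p$. The counterexamples are obtained from a ball by removing a small ball inside it or by adding a small ball outside it.

Decreasing $p$ has a different effect. In Theorem \ref{pos} we prove that \emph{\eqref{KJ} holds for $N=1$, $1<p\le2$ and all $s$}, also with $\lambda_1$ replaced by any Poincar\'e--Sobolev constant. Hence on the line, when $s<1/2$ and $sp<1$, inequality \eqref{KJ} holds if and only if $p\le2$. For small $s$ this equivalence is valid on the whole range $1<p<\infty$.

Let us describe the proof of the main result. The eigenfunction $\uu$ and the torsion function $\ww$ of the ball are not known explicitly, so we argue by contradiction. If the ball is optimal, then, for a suitable normalization of $\uu$, small holes give $\uu\ge\ww$ in the ball, and small exterior balls give $\Lp\uu-\Lp\ww\ge-1$ outside it. We show that these two conditions are incompatible. For $p>2$, the values of $\uu-\ww$ in the bulk act as a negative source of size $d^s$ at distance $d$ from the boundary. This term is absent both for $p=2$ and for local operators. A Mellin transform computation on the half-line produces a test function showing that no nonnegative function can absorb it. When $sp\ge N$, holes cannot be used in this way, and we contradict the exterior condition by a mass balance instead.

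The same two perturbations settle a problem left open in \cite{BDFPV}. For the Laplacian, Payne and Rayner \cite{PR} and Chiti \cite{C} showed that the best constant in the reverse H\"older inequality $\|u\|_{L^q}\le C\|u\|_{L^r}$ for a first eigenfunction is given by the ball with the same eigenvalue. For the fractional Laplacian this was proved in \cite{BDFPV} for $r=1$, and the case $r>1$ remained open. In Theorem \ref{chiti} we show that \emph{the ball is not extremal for any $1<r<q\le\infty$}. For another classical isoperimetric inequality which fails for the fractional Laplacian, that of Szeg\H o and Weinberger, see \cite{BP}.

We do not obtain a complete classification. Inequality \eqref{KJ} remains undecided for $N\ge2$ and $p<2$, and for $2<p\le\frac1{1-s}$. For each $s$ it is also undecided on a bounded interval of exponents $p\ge N/s$, in finitely many dimensions.

Section \ref{s2} fixes the notation. In Section \ref{s3} we derive the two necessary conditions for the optimality of the ball, and in Section \ref{s4} we prove that they are incompatible. The main theorem is proved in Section \ref{s5}. Section \ref{s6} treats $p\le2$, and Section \ref{s7} the reverse H\"older inequality.

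\section{Notation and preliminaries}\label{s2}

Throughout, $\Omega$ is a bounded open set with Lipschitz boundary, not necessarily connected. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $B=B_1$, $d(x)=(1-|x|)_+$ and $p'=p/(p-1)$. Functions are extended by zero outside their domain, and $\delta v=v(x)-v(y)$. Radial functions are also regarded as functions of $|x|$.

We denote by $D^\sharp$ the centered ball with the same measure as $D$, and by $f^\sharp$ the radially nonincreasing rearrangement of $f\ge0$. We write $f\prec g$ if $\int_{B_r}f^\sharp\le\int_{B_r}g^\sharp$ for every $r$. In that case $\int hf\le\int h^\sharp g^\sharp$ for all $h\ge0$. We recall the P\'olya--Szeg\H o principle $\E(v^\sharp)\le\E(v)$ \cite{AL}. For sets $A\subset A'$ we put
\[
I(A,A')=\int_A\int_{\R^N\setminus A'}K(x-y)\,dy\,dx .
\]
Riesz's inequality, applied to truncations of $K$, gives $I(A,A')\ge I(A^\sharp,A'^\sharp)$.

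The kernel $K$ is subharmonic away from the origin. Hence the mean of $K(x-\cdot)$ over $\partial B_\rho$ is a nondecreasing function of $|x|<\rho$. In particular $\kappa_\rho(x)=\int_{|y|>\rho}K(x-y)\,dy$ is radially nondecreasing in $B_\rho$, and
\begin{equation}\label{kappa}
\kappa_\rho(x)=\rho^{-sp}\kappa_1(x/\rho),\qquad\kappa_1(0)=\frac N{sp}.
\end{equation}

If $v(x)\ge v(y)$ for $x\in D$ and $y\notin D$, we define the \emph{flux}
\[
\F(v,D)=\int_D\int_{\R^N\setminus D}\bigl(v(x)-v(y)\bigr)^{p-1}K(x-y)\,dy\,dx .
\]
This quantity is the basis of the symmetrization method of Ferone and Volzone \cite{FV,FV2}.

\section{The eigenvalue and the torsional rigidity near a ball}\label{s3}

Let $X_0(\Omega)$ be the space of functions in $W^{s,p}(\R^N)$ which vanish a.e.\ outside $\Omega$. For bounded $f$, the solution of $\Lp v=f$ in $\Omega$ is the unique $v\in X_0(\Omega)$ such that
\[
\frac12\iint|\delta v|^{p-2}\delta v\,\delta\varphi\,K(x-y)\,dx\,dy=\int f\varphi\qquad\text{for all }\varphi\in X_0(\Omega).
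\]
The torsion function $w_\Omega$ corresponds to $f=1$. It maximizes $J(v)=\int v-\E(v)/p$, and
\[
T(\Omega)=\int w_\Omega=\E(w_\Omega)=p'J(w_\Omega).
\]
Since $\lambda_1(t\Omega)=t^{-sp}\lambda_1(\Omega)$ and $T(t\Omega)=t^{N+sp'}T(\Omega)$, inequality \eqref{KJ} says that $B$ minimizes
\[
\KJ(\Omega)=\log\lambda_1(\Omega)+\frac{p-1}{\Lambda}\log T(\Omega),\qquad\Lambda=1+\frac N{sp'} .
\]

\subsection{Solutions in a ball}
We use the following results of Iannizzotto, Mosconi and Squassina \cite{IMS} and of Brasco, Lindgren and Schikorra \cite{BLS}. They are stated for all $p>1$ in \cite[Theorems 1.1 and 2.7, Propositions 2.5 and 2.8]{IM}. Item (ii) is the interior estimate combined with $|v|\le Cd^s$.

\begin{proposition}\label{reg}
Let $f$ be bounded and let $v$ solve $\Lp v=f$ in $B$. Then:
\begin{itemize}
\item[(i)] $v\in C^s(\R^N)$, and $v/d^s$ extends continuously to $\overline B$;
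\item[(ii)] if $\theta<\min\{1,sp'\}$, then $|v(x)-v(y)|\le Cd(y)^{s-\theta}|x-y|^\theta$ for $|x-y|<d(y)/32$;
\item[(iii)] if $f=1$, then $v\ge cd^s$ for some $c>0$.
\end{itemize}
\end{proposition}

First eigenfunctions are bounded, have constant sign and are unique up to a factor \cite{LL,FP}. In Sections \ref{s3}--\ref{s5} we write $\lambda=\lambda_1(B)$, $T=T(B)$ and $\ww=w_B$, and $\uu$ is the positive first eigenfunction of $B$ normalized by
\begin{equation}\label{norm}
\E(\uu)=\Lambda T .
\end{equation}
By uniqueness and the P\'olya--Szeg\H o principle, $\uu$ is radially nonincreasing. So is every solution in a ball whose datum is nonnegative and radially nonincreasing.

\begin{lemma}\label{fluxid}
Let $g\ge0$ be bounded and radially nonincreasing, and let $V$ solve $\Lp V=g$ in $B_R$. Then $\F(V,B_r)=\int_{B_r}g$ for $0<r\le R$.
\end{lemma}

\begin{proof}
Testing with $\varphi=\eta^{-1}\int_{r-\eta}^r\chi_{B_\rho}\,d\rho$ gives $\eta^{-1}\int_{r-\eta}^r\F(V,B_\rho)\,d\rho=\int g\varphi$. Since $V\in C^s(\R^N)$, the integrand in $\F$ is at most $C|x-y|^{-N-s}$, which is integrable on $B\times(\R^N\setminus B)$. By rescaling and dominated convergence, $\F(V,B_\rho)$ is continuous in $\rho$. Now let $\eta\to0$.
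\end{proof}

\subsection{Two perturbations of the ball}
For $0\le v\in X_0(B)$ and $|x|>1$ we put
\[
h_v(x)=\int_Bv(y)^{p-1}K(x-y)\,dy=-\Lp v(x).
\]

\begin{lemma}\label{island}
Let $|x_0|>1$, $D_\e=B_\e(x_0)$ and $\Omega_\e=B\cup D_\e$. As $\e\to0$,
\[
\KJ(\Omega_\e)-\KJ(B)\le\frac{(p-1)T(D_\e)}{\Lambda T}\Bigl[\bigl(1+h_\ww(x_0)\bigr)^{p'}-h_\uu(x_0)^{p'}+o(1)\Bigr].
\]
\end{lemma}

\begin{proof}
For nonnegative $v\in X_0(B)$ and $\psi\in X_0(D_\e)$ we have
\begin{equation}\label{split}
\E(v+\psi)=\E(v)+\E(\psi)+\int_{D_\e}\int_B\bigl(|v(y)-\psi(x)|^p-v(y)^p-\psi(x)^p\bigr)K(x-y)\,dy\,dx .
\end{equation}
Take first $v=\uu$ and $\psi=h_\uu(x_0)^{1/(p-1)}w_{D_\e}$. Since $\psi\to0$ uniformly, the last integral equals $-(p\,h_\uu(x_0)+o(1))\int\psi$. Using $\uu+\psi$ as a test function, we get
\[
\frac{\lambda_1(\Omega_\e)}\lambda\le\frac{\E(\uu+\psi)}{\E(\uu)}=1-\frac{(p-1)T(D_\e)}{\Lambda T}\bigl(h_\uu(x_0)^{p'}+o(1)\bigr).
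\]

Next write $w_{\Omega_\e}=v_\e+\psi_\e$ with $v_\e\in X_0(B)$ and $\psi_\e\in X_0(D_\e)$. We use $|v-\psi|^p\ge v^p-pv^{p-1}\psi$ and $\int\psi_\e^p\le C\e^{sp}\E(\psi_\e)$ in \eqref{split}. With $H_\e=\sup_{D_\e}h_{v_\e}$, this gives
\[
\frac{T(\Omega_\e)}{p'}\le J(v_\e)+(1+H_\e)\int\psi_\e-\frac{1-o(1)}p\E(\psi_\e)\le J(v_\e)+(1+o(1))(1+H_\e)^{p'}\frac{T(D_\e)}{p'}.
\]
The numbers $H_\e$ are bounded and $T(\Omega_\e)\ge T$, so $v_\e$ is a maximizing family for $J$ in $X_0(B)$. Hence $v_\e\to\ww$ in $L^p$ and $H_\e\to h_\ww(x_0)$. Therefore $T(\Omega_\e)\le T+\bigl((1+h_\ww(x_0))^{p'}+o(1)\bigr)T(D_\e)$, and the claim follows.
\end{proof}

As for the Laplacian, the effect of a small hole is measured by a capacity. For $sp<N$ let
\[
C_*=\inf\bigl\{\E(\Psi):\ \Psi\in L^{Np/(N-sp)}(\R^N),\ \Psi=1\text{ in }B\bigr\}.
\]
By the Sobolev inequality, $C_*>0$. By truncation, dilation, cut-off and mollification, the infimum may be restricted to $\Psi\in C_c^\infty(\R^N)$ with $0\le\Psi\le1$.

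\begin{lemma}\label{hole}
Let $p\ge2$, $sp<N$, $x_0\in B$ and $\Omega_\e=B\setminus\overline{B_\e(x_0)}$. As $\e\to0$,
\[
\KJ(\Omega_\e)-\KJ(B)\le\frac{C_*\e^{N-sp}}{\Lambda T}\bigl[\uu(x_0)^p-\ww(x_0)^p+o(1)\bigr].
\]
\end{lemma}

\begin{proof}
Take a smooth $\Psi$ as above. Let $\varphi(x)=\Psi((x-x_0)/\e)$, let $S_\e$ be its support, and put $v=\uu(1-\varphi)$. Then $\delta v=(1-\varphi(y))\,\delta\uu-\uu(x)\,\delta\varphi$, and $\delta v=\delta\uu$ if $x,y\notin S_\e$. So for every $\eta>0$,
\[
\E(v)\le\E(\uu)+(1+\eta)\e^{N-sp}\E(\Psi)\sup_{S_\e}\uu^p+C_\eta\int_{S_\e}\int_{\R^N}|\delta\uu|^pK .
\]
The last integral is $O(\e^N)$, by Proposition \ref{reg}(ii) with $\theta>s$. Also $\int v^p=\int\uu^p+O(\e^N)$. Optimizing in $\Psi$ and $\eta$, we get
\begin{equation}\label{lhole}
\frac{\lambda_1(\Omega_\e)}{\lambda}\le1+\frac{C_*\e^{N-sp}}{\Lambda T}\bigl(\uu(x_0)^p+o(1)\bigr).
\end{equation}

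Now put $\Psi_\e(x)=(\ww-w_{\Omega_\e})(x_0+\e x)$ and $W(a,b)=|a-b|^p-|a|^p+p|a|^{p-2}ab$. Since $p\ge2$, we have $W(a,b)\ge c_p|b|^p$. The equation for $\ww$ gives
\[
\e^{sp-N}\bigl(J(\ww)-J(w_{\Omega_\e})\bigr)=\frac1{2p}\iint W\bigl(\ww(x_0+\e x)-\ww(x_0+\e y),\,\delta\Psi_\e\bigr)K(x-y)\,dx\,dy .
\]
Along any sequence $\e\to0$ on which this is bounded, $\E(\Psi_\e)$ is bounded. A subsequence then converges a.e.\ to some $\Psi_0\in L^{Np/(N-sp)}$ with $\Psi_0=\ww(x_0)$ in $B$. By Fatou's lemma, the lower limit of the right-hand side is at least $\E(\Psi_0)/p\ge C_*\ww(x_0)^p/p$. Thus
\[
T(\Omega_\e)\le T-\frac{C_*\e^{N-sp}}{p-1}\bigl(\ww(x_0)^p+o(1)\bigr).
\]
Together with \eqref{lhole}, this proves the claim.
\end{proof}

The two lemmas give the following necessary conditions.

\begin{proposition}\label{nec}
If \eqref{KJ} holds, then
\begin{equation}\label{ext}
h_\uu\le1+h_\ww\quad\text{in }\R^N\setminus\overline B .
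\end{equation}
If in addition $p\ge2$ and $sp<N$, then
\begin{equation}\label{int}
\uu\ge\ww\quad\text{in }B .
\end{equation}
\end{proposition}

\section{An obstruction at the boundary}\label{s4}

In this section we assume
\begin{equation}\label{range}
p>\max\Bigl\{2,\frac1{1-s}\Bigr\},\qquad\text{that is,}\qquad p>2\ \text{ and }\ sp<p-1 .
\end{equation}

\subsection{A model operator on the half-line}
Let $k(x,t)=|x_+^s-t_+^s|^{p-2}|x-t|^{-1-sp}$ for $x,t\in\R$. For $\phi\in C_c^\infty(0,\infty)$ and $t>0$, set
\[
\A_0\phi(t)=\int_\R k(x,t)\bigl(\phi(t)-\phi(x)\bigr)\,dx+t^{-1-2s}\int_0^\infty\phi(x)\,dx .
\]
The first term is, up to a factor, the linearization of $\Lp$ at $x_+^s$. It converges absolutely by \eqref{range}, and it is continuous in $t$. The second term will come from \eqref{ext}. We have
\begin{equation}\label{scal}
\A_0[\phi(\cdot/a)](t)=a^{-2s}(\A_0\phi)(t/a),\qquad a>0 .
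\end{equation}
For $t$ beyond the support of $\phi$,
\[
\A_0\phi(t)=t^{-1-2s}\int\phi(x)\bigl[1-(1-(x/t)^s)^{p-2}(1-x/t)^{-1-sp}\bigr]dx .
\]
Hence, if $0\le\phi\not\equiv0$,
\begin{equation}\label{tails}
\A_0\phi(t)\sim t^{-1-2s}\int\phi\quad(t\to0),\qquad\A_0\phi(t)\sim(p-2)\,t^{-1-3s}\int x^s\phi\quad(t\to\infty).
\end{equation}

Let $0<\beta<s$. We multiply $\A_0\phi$ by $t^{2s+\beta}\chi_{(0,R)}(t)$, integrate, use the symmetry of $k$, and let $R\to\infty$. This gives
\begin{equation}\label{mellin}
\int_0^\infty t^{2s+\beta}\A_0\phi(t)\,dt=S(\beta)\int_0^\infty x^\beta\phi(x)\,dx,
\end{equation}
where
\[
S(\beta)=\frac1{sp}+\int_0^\infty\bigl[k(1,t)(1-t^{2s+\beta})+t^{\beta-1}\bigr]dt .
\]

\begin{lemma}\label{symbol}
Under \eqref{range}, $S(\beta)>0$ for all $\beta\in(0,s)$.
\end{lemma}

\begin{proof}
\emph{Step 1: monotonicity in $p$.} Put $k(y)=(1-y^s)^{p-2}(1-y)^{-1-sp}$ for $0<y<1$. The substitution $t=1/y$ on $(1,\infty)$ gives
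\begin{equation}\label{S1}
S(\beta)=\frac1{sp}+\frac1\beta+\int_0^1y^{-1-\beta}\bigl[1-k(y)(1-y^{2s+\beta})(1-y^{1+\beta})\bigr]dy .
\end{equation}
Integrating the derivative of $(1-y^s)^p(1-y)^{-sp}$, we find $\frac1{sp}=\int_0^1k(y)(1-y^s)(y^{s-1}-1)\,dy$. Hence
\begin{equation}\label{S2}
S(\beta)=\frac1\beta+\int_0^1y^{-1-\beta}\bigl[1-k(y)(1-y^{s+\beta})(1-y^{1+s+\beta})\bigr]dy .
\end{equation}
Both formulas make sense, and agree, for all $p\ge2$. Since $1-y^s\le(1-y)^s$, the function $k$ is nonincreasing in $p$. By \eqref{S2}, $S$ is nondecreasing in $p$. It is therefore enough to consider $p=\max\{2,\frac1{1-s}\}$.

\emph{Step 2: $s\le1/2$ and $p=2$.} We evaluate \eqref{S2} by analytic continuation in the exponent of $1-y$. In terms of Euler's Beta function $\mathrm B$, for $s<1/2$,
\[
S(\beta)=-\mathrm B(-\beta,-2s)+\mathrm B(s,-2s)+\mathrm B(1+s,-2s)-\mathrm B(1+2s+\beta,-2s).
\]
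The two middle terms cancel, and the reflection formula yields
\[
S(\beta)=\frac{\pi\,\Gamma(1+2s+\beta)\,\sin\pi(s+\beta)}{\Gamma(1+2s)\,\Gamma(1+\beta)\,\sin\pi s\,\sin\pi\beta}.
\]
By continuity this also holds for $s=1/2$. It is positive, because $s+\beta<1$.

\emph{Step 3: $s>1/2$ and $p=\frac1{1-s}$.} Put $n=1/s\in(1,2)$ and $b=\beta/s\in(0,1)$, and substitute $y^s=e^{-L}$ in \eqref{S1}. With $\ell(x)=\log(1-e^{-Lx})$ we get
\[
sS(\beta)=\Sigma(n):=1-\frac1n+\frac1b+\int_0^\infty\bigl(e^{bL}-\Pi_n(L)\bigr)dL,
\]
where
\begin{equation}\label{Pi}
\log\Pi_n=bL+\ell(2+b)-\ell(1)+\ell(n+b)-\ell(n)-\frac{\ell(n)-\ell(1)}{n-1}.
\end{equation}
We keep $b$ fixed. Step 2 gives $\Sigma(2)>0$, so it suffices to prove $\Sigma(n)\ge\Sigma(2)$.

Let $c(x)=-\ell''(x)=L^2/(4\sinh^2(Lx/2))$. Then
\[
\partial_n\log\Pi_n=\int_0^1\xi\,c\bigl(1+\xi(n-1)\bigr)d\xi-\int_n^{n+b}c(x)\,dx .
\]
This is nonnegative. Indeed, $x^2c(x)$ is decreasing, and $\log n\ge2\frac{n-1}{n+1}$ gives
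\[
\int_0^1\frac{\xi\,d\xi}{(1+\xi(n-1))^2}=\frac{\log n-\frac{n-1}n}{(n-1)^2}\ge\frac1{n(n+1)}\ge\int_n^{n+b}\frac{dx}{x^2}.
\]
Moreover $\int_0^\infty c(x)\,dL=\pi^2/(3x^3)$, whence
\[
\int_0^\infty\partial_n\log\Pi_n\,dL=\frac{\pi^2}{6(n+b)^2}.
\]
Next write $\ell(x)=\log(Lx)-Lx/2+\zeta(x)$, where $\zeta(x)=\log\frac{\sinh(Lx/2)}{Lx/2}$ is increasing and convex. In \eqref{Pi} the terms linear in $L$ cancel. The terms containing $\zeta$ have a nonnegative sum, because $\frac{\zeta(n)-\zeta(1)}{n-1}\le\zeta(2)-\zeta(1)$. Hence
\[
\Pi_n\ge(2+b)\,\frac{n+b}n\,n^{-1/(n-1)} .
\]
We combine these three facts with $\frac{2+b}{\nu+b}\ge\frac3{\nu+1}$ for $\nu\le2$, and obtain
\[
\Sigma(n)-\Sigma(2)=\int_n^2\Bigl(\int_0^\infty\partial_\nu\Pi_\nu\,dL-\frac1{\nu^2}\Bigr)d\nu\ge\int_n^2\frac{q(\nu)-1}{\nu^2}\,d\nu,\qquad q(\nu)=\frac{\pi^2}2\,\frac\nu{\nu+1}\,\nu^{-\frac1{\nu-1}} .
\]
The function $q$ is increasing, $q(1^+)=\pi^2/(4e)>0.9$ and $q(3/2)=2\pi^2/15>1.3$. So the last integral is positive for $n\ge3/2$. For $n<3/2$ it is at least $\frac{0.3}6-\frac{0.1}3>0$.
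\end{proof}

We now turn the positivity of the symbol into a pointwise statement. The argument is a continuous analogue of the theorem of Poincar\'e and P\'olya that a polynomial which is positive on $[0,\infty)$ has a multiple with positive coefficients.

\begin{lemma}\label{test}
There is $0\le\phi\in C_c^\infty(0,\infty)$ such that $\A_0\phi>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $0\le\phi_0\in C_c^\infty(0,\infty)$ with $\phi_0\not\equiv0$, and let $g(x)=\A_0\phi_0(e^x)$. By \eqref{tails} there is $M_1$ such that $g(x)\ge ce^{-C|x|}$ for $|x|\ge M_1$. Moreover
\[
\int_\R g(x)e^{\xi x}dx\in(0,+\infty]\qquad\text{for every }\xi\in\R .
\]
For $\xi-1\in(2s,3s)$ this follows from \eqref{mellin} and Lemma \ref{symbol}. For all other $\xi$ the integral is $+\infty$, by \eqref{tails}.

Let $G(x)=e^{-x^2/(2\sigma)}$. We claim that there are $M\ge M_1+2$ and $\sigma\ge1$ such that
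\begin{equation}\label{gauss}
\int_{-M}^Mg(x)e^{\xi x}G(x)\,dx>0\qquad\text{for every }\xi\in\R .
\end{equation}
The set $\{M_1+1\le|x|\le M_1+2\}$ contributes at least $ce^{|\xi|(M_1+1)}$, and the negative part is at most $Ce^{|\xi|M_1}$. So \eqref{gauss} holds for $|\xi|\ge\xi_0$, with $\xi_0$ independent of $M$ and $\sigma$. The open sets $\{\xi:\int_{-M}^Mge^{\xi x}dx>0\}$ increase with $M$ and cover $\R$, so one of them contains $[-\xi_0,\xi_0]$. Fixing this $M$ and taking $\sigma$ large proves the claim.

For $R$ large, set $\phi(t)=\int_{-R}^RG(\eta)e^{2s\eta}\phi_0(te^{-\eta})\,d\eta$. By \eqref{scal},
\[
\A_0\phi(e^x)=\int_{x-R}^{x+R}g(\eta)G(x-\eta)\,d\eta .
\]
If $|x|\le R-M$, this is at least $G(x)\int_{-M}^Mg(\eta)e^{x\eta/\sigma}G(\eta)\,d\eta>0$. If $|x|\ge R+M$, the integrand is positive. For the remaining $x$, the negative part is at most $CG(R-2M)$, while the interval $|\eta-x|\le1$ contributes at least $ce^{-CR}$. The sum is positive when $R$ is large.
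\end{proof}

\subsection{The obstruction in the ball}

\begin{proposition}\label{obst}
Under \eqref{range}, conditions \eqref{ext} and \eqref{int} cannot both hold.
\end{proposition}

\begin{proof}
Assume that they do. Then $z=\uu-\ww\ge0$. Also $z\not\equiv0$, because $\lambda\uu^{p-1}\not\equiv1$.

\emph{Step 1: a linear inequality for $z$.} Let $\overline K(r,y)$ be the mean of $K(re-y)$ over $e\in\partial B$. We let $x\to e$ in \eqref{ext}, apply Fatou's lemma and average over $e$. This gives
\begin{equation}\label{bd}
\int_B\bigl(\uu^{p-1}-\ww^{p-1}\bigr)\overline K(1,y)\,dy\le1 .
\end{equation}
As $d(y)\to0$ we have
\begin{equation}\label{Kbar}
N\omega_N\overline K(1,y)\sim c_N\,d(y)^{-1-sp},\qquad c_N=\int_{\R^{N-1}}K(x',1)\,dx',
\end{equation}
with $c_1=K(1)$. The radial functions $\uu/d^s$ and $\ww/d^s$ must therefore have the same boundary value $c_0>0$, since otherwise the integrand in \eqref{bd} would be comparable to $1/d$.

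For $0\le\xi\le1$ let $v_\xi=\ww+\xi z$, so that $cd^s\le v_\xi\le Cd^s$. Put
\[
a(x,y)=(p-1)\int_0^1|v_\xi(x)-v_\xi(y)|^{p-2}d\xi,\qquad a_0(y)=(p-1)\int_0^1v_\xi(y)^{p-2}d\xi,
\]
and $m(y)=a_0(y)\overline K(1,y)$. Then \eqref{bd} reads $\int_Bzm\le1$.

By \eqref{range} we can fix $\theta\in(s,sp')$ such that $\theta(p-2)+1>sp$; note that $sp'<1$. Let $0\le\varphi\in C_c^\infty(B)$. By Proposition \ref{reg}, $a\,|\delta\varphi|\,K$ is integrable on $\R^N\times\R^N$. Subtracting the equations for $\uu$ and $\ww$ gives $\frac12\iint a\,\delta z\,\delta\varphi\,K=\int(\lambda\uu^{p-1}-1)\varphi$. Using the symmetry of $a$ and $\int zm\le1$, we obtain
\begin{equation}\label{key}
\int_Bz\,\A\varphi\,dy\le\lambda\int_B\uu^{p-1}\varphi\,dx,
\end{equation}
where
\[
\A\varphi(y)=\int_{\R^N}a(x,y)\bigl(\varphi(y)-\varphi(x)\bigr)K(x-y)\,dx+m(y)\int_B\varphi\,dx .
\]

\emph{Step 2: the sign of $\A\varphi_\e$.} We choose $\varphi_\e=\phi(d/\e)$, with $\phi$ given by Lemma \ref{test}. On the support of $\varphi_\e$ the distance $d$ is comparable to $\e$, and $\int\varphi_\e\sim N\omega_N\e\int\phi$. We split $B$ into three regions by means of a large number $M$. In the first two, the constants depend neither on $M$ nor on $\e$.

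Let $d(y)\ge M\e$ and put $\rho=\e/d(y)$. Then $\varphi_\e(y)=0$, so
\[
\A\varphi_\e(y)=\int\varphi_\e(x)\bigl[a_0(y)\overline K(1,y)-a(x,y)\overline K(|x|,y)\bigr]dx .
\]
On the support of $\varphi_\e$ we have $c\rho^s\le v_\xi(x)/v_\xi(y)\le C\rho^s\le1$. Since $p>2$, this implies $a(x,y)\le(1-c\rho^s)a_0(y)$. Also $\overline K(|x|,y)\le(1+C\rho)\overline K(1,y)$, because $|e-y|\ge d(y)$ for $e\in\partial B$. Since $s<1$ and $\rho\le1/M$, for large $M$ we get
\begin{equation}\label{far}
\A\varphi_\e(y)\ge c\rho^s\e\,m(y)\ge c\,\e^{1+s}m(y).
\end{equation}

Let $0<d(y)\le\e/M$. Again $\varphi_\e(y)=0$, and \eqref{Kbar} gives, for large $M$,
\[
\A\varphi_\e(y)\ge c\,\e\,d(y)^{-1-2s}-C\e^{s(p-2)-sp}\ge(cM^{1+2s}-C)\e^{-2s}>0 .
\]

We now fix $M$. Let $y=(1-\e t)e_N$ with $1/M\le t\le M$, and substitute $x=y+\e X$. Then $\e^{-s}v_\xi(x)\to c_0(t-X_N)_+^s$ and $\varphi_\e(x)\to\phi(t-X_N)$, uniformly in $t$ and $\xi$ and locally uniformly in $X$. Proposition \ref{reg} gives $\e^{-s}|v_\xi(x)-v_\xi(y)|\le C\min\{|X|^\theta,|X|^s\}$. So the rescaled integrand is dominated by the integrable function
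\[
C\min\bigl\{|X|^{\theta(p-2)+1-N-sp},\,|X|^{-N-2s}\bigr\}.
\]
Integrating out the tangential variables and using \eqref{Kbar}, we find
\[
\e^{2s}\A\varphi_\e(y)\longrightarrow(p-1)\,c_0^{p-2}c_N\,\A_0\phi(t)\qquad\text{uniformly for }t\in[1/M,M].
\]
The limit is continuous and positive. Hence $\A\varphi_\e>0$ in all of $B$ when $\e$ is small.

\emph{Step 3: conclusion.} From \eqref{key} and \eqref{far} we get
\[
c\,\e^{1+s}\int_{\{d\ge M\e\}}z\,m\,dy\le\lambda\int\uu^{p-1}\varphi_\e\le C\e^{1+s(p-1)} .
\]
Since $p>2$, letting $\e\to0$ gives $\int_Bzm=0$. This contradicts $z\not\equiv0$.
\end{proof}

\section{Failure of the Kohler-Jobin inequality}\label{s5}

When $sp\ge N$ only condition \eqref{ext} is at our disposal. It limits the mass
\[
\mu=\frac\lambda{\omega_N}\int_B\uu^{p-1}dx,
\]
whereas the normalization \eqref{norm} forces this mass to be large, through
\begin{equation}\label{mass}
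\Lambda T=\lambda\int_B\uu^p\,dx\le\omega_N\,\mu\,\|\uu\|_\infty .
\end{equation}

\begin{lemma}\label{upper}
If \eqref{ext} holds, then $\mu\le\rho^N/(1-\rho^{-sp})$ for every $\rho>1$.
\end{lemma}

\begin{proof}
By Lemma \ref{fluxid} with $r=1$, the integrals of $h_\uu$ and $h_\ww$ over $\R^N\setminus B$ are $\omega_N\mu$ and $\omega_N$. By \eqref{kappa},
\[
\int_{|x|>\rho}h_\uu=\int_B\uu^{p-1}\kappa_\rho\le\rho^{-sp}\int_B\uu^{p-1}\kappa_1=\rho^{-sp}\omega_N\mu .
\]
Integrating \eqref{ext} over $B_\rho\setminus B$ now gives $(1-\rho^{-sp})\mu\le(\rho^N-1)+1$.
\end{proof}

\begin{lemma}\label{lower}
\begin{itemize}
\item[(i)] If \eqref{range} holds and $sp\ge N$, then $\mu\ge2^{-11}N^{1-s}/s$.
\item[(ii)] For fixed $N$ and $s$, we have $\liminf_{p\to\infty}\mu\ge\prod_{j=1}^N\frac j{j-1+s}>1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\tau=sp/N$. The hypotheses give $N\le N/s\le p$ and $(1-s)^{-1}<p\le2^p$. For $l\ge1$, the function $v_l=l^{-s}\min\{l\,d,1\}$ satisfies $|\delta v_l|\le l^{-s}\min\{l|x-y|,1\}$. Hence
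\[
\E(v_l)\le\int_B\int_{\R^N}|\delta v_l|^pK\le\frac{\omega_N}{\tau(1-s)}\le\frac{2^p\omega_N}\tau .
\]
We have $\int v_1^p\ge2^{-p-N}\omega_N$ and $\int v_N=\omega_NN^{-s}\int_0^1(1-t/N)^Ndt\ge\omega_NN^{-s}/2$. Using $v_1$ and $v_N$ as test functions, we get
\begin{equation}\label{tests}
\tau\lambda\le2^{3p},\qquad T\ge\omega_N\,\tau^{\frac1{p-1}}\bigl(N^{-s}/4\bigr)^{p'} .
\end{equation}
For $\rho<r\le1$, Lemma \ref{fluxid} and \eqref{kappa} give
\begin{equation}\label{osc}
\bigl(\uu(\rho)-\uu(r)\bigr)^{p-1}\frac{\omega_N\rho^N}{\tau r^{sp}}\le\F(\uu,B_r)=\lambda\int_{B_r}\uu^{p-1} .
\end{equation}
Let $r_j=2^{-j/s}$. For $j\ge4$ it follows that
\[
\uu(r_{j+1})-\uu(r_j)\le\bigl(\tau\lambda\,2^{N/s}2^{-jp}\bigr)^{\frac1{p-1}}\|\uu\|_\infty\le2^{4-j}\|\uu\|_\infty .
\]
Summing over $j\ge6$ gives $\|\uu\|_\infty\le2\uu(r_6)$. Then \eqref{osc} with $\rho=r_6$ and $r=1$ yields $\|\uu\|_\infty\le2^{7p'}(\tau\mu)^{1/(p-1)}$. We insert this and \eqref{tests} in \eqref{mass} and find $\mu\ge2^{-9}N^{-s}\Lambda^{1/p'}$. Finally $N/(2s)\le\Lambda\le1+p\le2^p$, so $\Lambda^{1/p'}\ge N/(4s)$.

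(ii) We follow the limiting argument of \cite{LL}. Let $v_p=\uu/\E(\uu)^{1/p}$. For $2N/s<k<p$, H\"older's inequality gives
\[
\Bigl(\iint_{B_2\times B_2}\frac{|\delta v_p|^k}{|x-y|^{sk}}\,dx\,dy\Bigr)^{1/k}\le|B_2|^{\frac2k-\frac2p}\bigl(2\omega_N4^N\bigr)^{\frac1p}.
\]
By Morrey's embedding, the family $(v_p)$ is precompact in $C(\overline{B_2})$ as $p\to\infty$. Letting $p\to\infty$ and then $k\to\infty$, we see that every limit point $v$ satisfies $|\delta v|\le|x-y|^s$. It vanishes outside $B$, so $v\le1$. Thus $\|\uu\|_\infty\le(1+o(1))(\Lambda T)^{1/p}$, and \eqref{mass} gives $\omega_N\mu\ge(1-o(1))(\Lambda T)^{1/p'}$.

For $\eta>0$, the Lipschitz function $v=(d^s-\eta)_+$ satisfies $|\delta v|\le|x-y|^s$. So $\E(v)\le C\iint|\delta v|^2|x-y|^{-N-2s}$, which is finite and independent of $p\ge2$. Testing with $v$ and letting $\eta\to0$, we get
\[
\liminf_{p\to\infty}T\ge\int_Bd^s\,dx=\omega_N\prod_{j=1}^N\frac j{j+s}.
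\]
Since $\Lambda\to(N+s)/s$, the claim follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $N\ge1$, $0<s<1$ and $p>\max\{2,\frac1{1-s}\}$. Assume one of the following:
\begin{itemize}
\item[(a)] $sp<N$;
\item[(b)] $N^{1-s}/s>2^{13}$;
\item[(c)] $p\ge p_0(s)$, for a suitable number $p_0(s)$ depending only on $s$.
\end{itemize}
Then there are a bounded open set $\Omega\subset\R^N$ with smooth boundary and a ball $B_R$ such that
\[
T(\Omega)=T(B_R)\qquad\text{and}\qquad\lambda_1(\Omega)<\lambda_1(B_R).
\]
One can take $\Omega=B\cup B_\e(x_0)$ or $\Omega=B\setminus\overline{B_\e(x_0)}$, for a suitable $x_0$ and all small $\e$.
\end{theorem}

\begin{proof}
By Lemmas \ref{island} and \ref{hole}, it suffices to show that either \eqref{ext} fails, or $sp<N$ and \eqref{int} fails. In case (a) this is Proposition \ref{obst}.

In case (b) we may assume $sp\ge N$. If \eqref{ext} held, Lemma \ref{upper} with $\rho^N=2$ would give $\mu\le4$. This contradicts Lemma \ref{lower}(i).

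In case (c), by (b) only finitely many dimensions remain, so we may fix $N$. If \eqref{ext} held along a sequence $p\to\infty$, Lemma \ref{upper} would give $\limsup\mu\le1$ along it. This contradicts Lemma \ref{lower}(ii).
\end{proof}

\section{The Kohler-Jobin inequality for $p\le2$}\label{s6}

In this section we assume
\begin{equation}\label{good}
N=1\ \text{ and }\ 1<p\le2,\qquad\text{or}\qquad N\ge1\ \text{ and }\ p=2 .
\end{equation}
We follow the general scheme of \cite{BDFPV}, in which a comparison of mass concentrations controls the derivative of a generalized torsional rigidity. Both ingredients have to be changed when $p\ne2$.

\subsection{A comparison lemma}
For $p<2$ the integrand of the flux is not submodular, so Riesz's inequality does not apply to it. On the line we use the following substitute. Related functionals are studied in \cite{AGMP,NS}.

\begin{lemma}\label{three}
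Let $A_1\subset A_2\subset A_3\subset\R$ be measurable, with $A_2$ bounded and $A_3$ either bounded or equal to $\R$. Then
\[
P=I(A_1,A_2)+I(A_2\setminus A_1,A_3)
\]
does not increase when each $A_i$ is replaced by $A_i^\sharp$.
\end{lemma}

\begin{proof}
The case $A_3=\R$ follows from the case $A_3=(-R,R)$ by letting $R\to\infty$, so let $A_3$ be bounded. For a bounded set $D$, the map $\pi_D(x)=\int_0^x\chi_D$ is $1$-Lipschitz and fixes $0$. Up to null sets, it is a measure preserving bijection of $D$ onto an interval. If $A\subset A'\subset D$, then $I(\pi_DA,\pi_DA')\le I(A,A')$. Indeed, $|\pi_D(A')\cap B_h(\pi_Dx)|\ge|A'\cap B_h(x)|$ for all $x$ and $h$, and $K$ is a superposition of the functions $\chi_{B_h}$.

We first reduce to intervals, without increasing $P$. Applying $\pi_{A_3}$ to the three sets and translating, we may assume $A_3=(-R,R)$. The second term of $P$ is then $\int_{A_2\setminus A_1}\kappa_R$, and $|\pi_{A_2}(x)|\le|x|$. So we may apply $\pi_{A_2}$ to $A_1$ and $A_2$, which makes $A_2$ an interval. Finally,
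\begin{equation}\label{Pform}
P=I(A_2,A_3)+\int_{A_1}\Bigl(\int_{A_3\setminus A_2}K(x-y)\,dy\Bigr)dx,
\end{equation}
and the inner integral is a convex function of $x\in A_2$. Hence $A_1$ can be replaced by a subinterval of $A_2$ of the same measure.

Let $a=|A_1|$ and $b=|A_2|$. Let $x_\pm$ be the lengths of the two components of $A_2\setminus A_1$, and $y_\pm$ those of $A_3\setminus A_2$. Then \eqref{Pform} reads $P=\Phi(x_+,y_+)+\Phi(x_-,y_-)$, where
\[
\Phi(x,y)=\int_0^b\int_y^\infty K(\xi+\eta)\,d\eta\,d\xi+\int_0^a\int_x^{x+y}K(\xi+\eta)\,d\eta\,d\xi .
\]
It remains to show that $\Phi$ is convex. By approximation we may restrict to $x,y>0$. With $c_a(x)=K(x)-K(x+a)$, the Hessian form of $\Phi$ is
\[
c_a(x)\xi^2+c_b(y)\eta^2-c_a(x+y)(\xi+\eta)^2 .
\]
We have $c_b\ge c_a$, and $xc_a(x)=\frac12x^{-sp}\bigl(1-(\frac x{x+a})^{1+sp}\bigr)$ is nonincreasing. So the form is at least
\[
c_a(x+y)\Bigl[(x+y)\Bigl(\frac{\xi^2}x+\frac{\eta^2}y\Bigr)-(\xi+\eta)^2\Bigr]\ge0 .\qedhere
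\]
\end{proof}

\begin{lemma}\label{fluxineq}
Assume \eqref{good}. Let $v\ge0$ be bounded, with bounded support. Let $D=\{v>t\}$ with $t\ge0$, or $D=\{v\ge t\}$ with $t>0$. Then $\F(v,D)\ge\F(v^\sharp,D^\sharp)$.
\end{lemma}

\begin{proof}
For $p<2$ and $a,b\ge0$,
\[
(a+b)^{p-1}=(p-1)(2-p)\int_0^\infty\!\!\int_0^\infty(\alpha+\beta)^{p-3}\chi_{\{\alpha<a\text{ or }\beta<b\}}\,d\alpha\,d\beta .
\]
Take $a=v(x)-t$ and $b=t-v(y)$. This expresses $\F(v,D)$ as a positive superposition of the quantities $P$ of Lemma \ref{three} for the sets $\{v>t+\alpha\}\subset D\subset\{v\ge t-\beta\}$. For $p=2$ we have
\[
\F(v,D)=\int_0^\infty\bigl[I(\{v>t+\alpha\},D)+I(D,\{v\ge t-\alpha\})\bigr]d\alpha,
\]
and Riesz's inequality applies, as in \cite{FV}.
\end{proof}

\begin{lemma}\label{comp}
Assume \eqref{good}. Let $f\ge0$ be bounded on $\Omega$, and let $g\ge0$ be bounded and radially nonincreasing on $\R^N$, with $\int_Df\le\int_{D^\sharp}g$ for all $D\subset\Omega$. Let $v$ solve $\Lp v=f$ in $\Omega$, and let $V$ solve $\Lp V=g$ in some ball $B_R$. If $\int v\le\int V$, then $v\prec V$.
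\end{lemma}

\begin{proof}
Let $U=v^\sharp$, which is bounded, and let $Z(\rho)=\int_{B_\rho}(U-V)$. Then $Z\le0$ on $[R,\infty)$. Suppose that $\max Z>0$, and let $r\in(0,R)$ be the smallest maximum point. The function $U$ is not constant near $r$, since otherwise $Z$ would be convex, hence constant, near $r$. Therefore $B_r=D^\sharp$ for a level set $D$ as in Lemma \ref{fluxineq}.

We test the equation for $v$ with nondecreasing Lipschitz functions of $v$ converging to $\chi_D$. Fatou's lemma gives $\F(v,D)\le\int_Df$. By Lemmas \ref{fluxineq} and \ref{fluxid},
\begin{equation}\label{UV}
\F(U,B_r)\le\F(V,B_r)<\infty .
\end{equation}

We show that the opposite strict inequality holds. For $0<\eta<1$, define $\F_\eta$ by replacing, in $\F(\cdot,B_r)$, the power $t^{p-1}$ with $\gamma_\eta(t)=(t+\eta)^{p-1}-\eta^{p-1}$ and the kernel with $K_\eta=K(x-(1+\eta)y)$. Then $\F_\eta\uparrow\F(\cdot,B_r)$ as $\eta\downarrow0$. Since $\gamma_\eta$ is concave,
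\[
\F_\eta(U)-\F_\eta(V)\ge\int_{B_r}\alpha\,(U-V)\,dx-\int_{\R^N\setminus B_r}\beta\,(U-V)\,dy,
\]
where
\[
\alpha(x)=\int_{\R^N\setminus B_r}\gamma_\eta'(\delta U)K_\eta\,dy,\qquad\beta(y)=\int_{B_r}\gamma_\eta'(\delta U)K_\eta\,dx .
\]
Both $\gamma_\eta'$ and $U$ are nonincreasing. By the monotonicity of the spherical means of $K$, the function $\alpha$ is radially nondecreasing. Since $K_\eta$ decreases along rays in $y$, the function $\beta$ is radially nonincreasing.

By the maximality of $Z(r)$, the integral of $U-V$ is nonnegative on every shell $B_r\setminus B_\rho$ and nonpositive on every shell $B_\rho\setminus B_r$. The layer cake formula then gives
\[
\F_\eta(U)-\F_\eta(V)\ge Z(r)\inf\alpha\ge Z(r)\,(p-1)\bigl(1+\|U\|_\infty\bigr)^{p-2}\int_{|y|>r}K(2y)\,dy>0 .
\]
Letting $\eta\to0$ contradicts \eqref{UV}.
\end{proof}

\subsection{The inequality}
For $1\le q\le\infty$ let $\lambda_{1,q}(\Omega)=\inf\{\E(v):v\in X_0(\Omega),\ \|v\|_{L^q}=1\}$, so that $\lambda_{1,p}=\lambda_1$. The case $p=q=2$ of the next theorem is due to \cite{BDFPV}.

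\begin{theorem}\label{pos}
Assume \eqref{good} and let $0<s<1$. If $T(B_R)=T(\Omega)$, then $\lambda_{1,q}(\Omega)\ge\lambda_{1,q}(B_R)$ for every $1\le q\le\infty$.
\end{theorem}

\begin{proof}
By continuity in $R$ it suffices to prove the inequality when $T(B_R)>T(\Omega)$. Fix a bounded $h\ge0$ on $\Omega$. For $\alpha\ge0$ set
\[
Q(\alpha)=\max_{v\in X_0(\Omega)}\Bigl\{\int(1+\alpha h)v-\frac{\E(v)}p\Bigr\}-\max_{V\in X_0(B_R)}\Bigl\{\int(1+\alpha h^\sharp)V-\frac{\E(V)}p\Bigr\}.
\]
The maximizers $v_\alpha$ and $V_\alpha$ are unique and depend continuously on $\alpha$. Hence $Q\in C^1$, and
\[
Q'(\alpha)=\int hv_\alpha-\int h^\sharp V_\alpha,\qquad p'Q(\alpha)=\int v_\alpha-\int V_\alpha+\alpha Q'(\alpha).
\]
If $Q'(\alpha)>0$, then $v_\alpha\prec V_\alpha$ is false, and Lemma \ref{comp} gives $\int v_\alpha>\int V_\alpha$. Therefore $\alpha Q'\le p'Q_+$ for all $\alpha>0$. Since $Q(0)<0$, Gronwall's lemma gives $Q\le0$ on $[0,\infty)$.

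We divide by $\alpha^{p'}$ and let $\alpha\to\infty$. This yields
\[
\sup_{v\in X_0(\Omega)}\frac{\int hv}{\E(v)^{1/p}}\le\sup_{V\in X_0(B_R)}\frac{\int h^\sharp V}{\E(V)^{1/p}}\le\|h\|_{L^{q'}}\,\lambda_{1,q}(B_R)^{-1/p}.
\]
Taking the supremum over all $h$ with $\|h\|_{L^{q'}}\le1$ concludes the proof.
\end{proof}

\begin{remark}
The assumption $N=1$ is used only in Lemma \ref{three}. The same lemma in $\R^N$ would give Theorem \ref{pos} for all $1<p\le2$ in every dimension. We have not been able to prove it.
\end{remark}

\section{The fractional reverse H\"older inequality}\label{s7}

In this section $p=2$ and $N>2s$, and we write $\mathcal L$ for the operator, which is a constant multiple of $(-\Delta)^s$. For $1\le r<q\le\infty$ and a first eigenfunction $u_\Omega$ of $\Omega$, consider the scale invariant quantity
\[
\mathcal C(\Omega)=\lambda_1(\Omega)^{-a}\,\frac{\|u_\Omega\|_{L^q}}{\|u_\Omega\|_{L^r}},\qquad a=\frac N{2s}\Bigl(\frac1r-\frac1q\Bigr).
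\]
For $r=1$ it is shown in \cite{BDFPV} that $\mathcal C(\Omega)\le\mathcal C(B)$. This is the only $r\ge1$ for which the inequality holds.

\begin{theorem}\label{chiti}
For all $1<r<q\le\infty$ there is a bounded open set $\Omega$ with smooth boundary such that $\mathcal C(\Omega)>\mathcal C(B)$.
\end{theorem}

\begin{proof}
Let $\lambda=\lambda_1(B)$, and let $v>0$ be the first eigenfunction of $B$ with $\int v^2=1$. Let $G$ be the Green operator of $\mathcal L$ in $B$. Its kernel is symmetric and bounded by $C|x-y|^{2s-N}$. Fix $1<\sigma<\min\{r,2,\frac N{N-2s}\}$. Then $G$ maps finite measures boundedly into $L^\sigma(B)$ and is compact on $L^\sigma(B)$. The kernels of $\mathrm{Id}-\lambda G$ and of its adjoint are spanned by $v$.

\emph{Step 1: the adjoint state.} Put
\[
\Theta=\frac{v^{q-1}}{\int v^q}-\frac{v^{r-1}}{\int v^r},
\]
where for $q=\infty$ the first term is the Dirac mass at $0$ divided by $v(0)=\|v\|_\infty$. Then $\Theta\ne0$ and $\langle\Theta,v\rangle=0$. By the Fredholm alternative there is $\psi_0\in L^\sigma(B)$ with $\psi_0-\lambda G\psi_0=G\Theta$ and $\int\psi_0v=0$. By interior regularity, $\psi_0$ is continuous in $B\setminus\{0\}$. The function
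\[
\psi=\psi_0+\frac a\lambda\,v
\]
is not identically zero, since $\int\psi v=a/\lambda>0$.

\emph{Step 2: the perturbed equation.} Let $\Omega_\e$ be either $B\setminus\overline{B_\e(x_0)}$ with $0<|x_0|<1$, or $B\cup B_\e(x_0)$ with $|x_0|>1$. Let $\lambda_\e=\lambda_1(\Omega_\e)$, and let $u_\e\ge0$ be the first eigenfunction with $\int u_\e v=1$. We have $\limsup\lambda_\e\le\lambda$, by \eqref{lhole} in the first case and by monotonicity in the second. Compactness and the simplicity of $\lambda$ then give $\lambda_\e\to\lambda$ and $u_\e\to v$ in $L^2$. The standard estimate $\|u_\e\|_\infty\le C\lambda_\e^{N/4s}\|u_\e\|_{L^2}$ shows that the $u_\e$ are uniformly bounded.

The function $\tilde u_\e=u_\e\chi_B\in X_0(B)$ satisfies
\begin{equation}\label{pert}
\mathcal L\tilde u_\e=\lambda_\e\tilde u_\e+m_\e\nu_\e\quad\text{in }B,
\end{equation}
with $m_\e>0$ and measures $\nu_\e\to\nu$ which we now describe. In the first case $u_\e$ is a subsolution in all of $B$, so we can take for $-\nu_\e$ a probability measure on $\overline{B_\e(x_0)}$. Then $-\nu$ is the Dirac mass at $x_0$, and $m_\e\neq0$ because $u_\e\ne v$. In the second case
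\[
m_\e=\int_{B_\e(x_0)}u_\e,\qquad\nu_\e(x)=\frac1{m_\e}\int_{B_\e(x_0)}u_\e(y)K(x-y)\,dy,
\]
and $\nu_\e\to\nu=K(\cdot-x_0)$ uniformly in $B$. In this case we also have $\mathcal L(u_\e-\tilde u_\e)\le C$ in $B_\e(x_0)$, so $u_\e\le C\e^{2s}$ there. Since $r>1$, this gives
\begin{equation}\label{negl}
\int_{\R^N\setminus B}u_\e^r\,dx=o(m_\e).
\end{equation}

\emph{Step 3: the first variation.} Testing \eqref{pert} with $v$ gives
\[
\lambda-\lambda_\e=m_\e\Bigl(\int v\,d\nu+o(1)\Bigr),
\]
so $m_\e\to0$. The function $y_\e=\tilde u_\e-v$ satisfies $\int y_\e v=0$ and
\[
y_\e-\lambda Gy_\e=G\bigl(m_\e\nu_\e+(\lambda_\e-\lambda)\tilde u_\e\bigr).
\]
Hence $\|y_\e\|_{L^\sigma}\le Cm_\e$. From $\tilde u_\e=G(\lambda_\e\tilde u_\e+m_\e\nu_\e)$ and the equation for $\psi_0$ we get
\[
\langle\Theta,y_\e\rangle=m_\e\int\psi_0\,d\nu_\e+(\lambda_\e-\lambda)\int\psi_0\,y_\e=m_\e\Bigl(\int\psi_0\,d\nu+o(1)\Bigr),
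\]
where we used that $y_\e$ is bounded and tends to $0$ in measure.

On bounded subsets of $[0,\infty)$, the first order Taylor remainders of $t^r$ and of $t^q$ (for $q<\infty$) are bounded by a constant times the $\sigma$-th power of the increment. For $q=\infty$ we use $\|u_\e\|_\infty\ge u_\e(0)$ instead. Together with \eqref{negl}, this gives
\[
\log\frac{\mathcal C(\Omega_\e)}{\mathcal C(B)}\ge\langle\Theta,y_\e\rangle+a\,\frac{\lambda-\lambda_\e}\lambda+o(m_\e)=m_\e\Bigl(\int\psi\,d\nu+o(1)\Bigr).
\]

If $\psi(x_0)<0$ at some $x_0\in B\setminus\{0\}$, a small hole at $x_0$ increases $\mathcal C$. Otherwise $0\le\psi\not\equiv0$. Then $\int_B\psi(x)K(x-x_0)\,dx>0$ for every $|x_0|>1$, and a small ball at $x_0$ increases $\mathcal C$.
\end{proof}

\begin{remark}
For $r=1$ estimate \eqref{negl} fails: the mass of the added ball is of the same order as its effect on $B$. For the Laplacian the added ball has no effect on $B$ at all. This is why Theorem \ref{chiti} is consistent with \cite{BDFPV} and \cite{C}.
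\end{remark}

\end{document}
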